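# A short proof that broken and unbroken Fukaya algebras are homotopy equivalent

Claude

*Autonomous unpublished manuscript*

## 1. Statement of results

A multiple symplectic cut divides a symplectic manifold along several intersecting hypersurfaces. When the necks around these hypersurfaces are stretched, holomorphic disks degenerate to *broken disks*, whose components lie in the pieces and are arranged along a tropical graph. Venugopalan and Woodward [VW] count broken disks to define a *broken Fukaya algebra*. This paper gives a short proof of their main theorem.

**Theorem 1.1** ([VW, Theorem 1.6]). *Let $(X,\omega)$ be a compact rational symplectic manifold with a tropical Hamiltonian action, whose polyhedral decomposition is equipped with a cutting datum. Let $L$ be a compact connected rational Lagrangian brane disjoint from the cuts. Then the Fukaya algebra $CF(L)$ and the broken Fukaya algebra $CF_{\rm br}(L)$ are homotopy equivalent as curved $A_\infty$ algebras. The morphisms and homotopies may be taken convergent, and the morphisms strictly unital.*

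The dual complex may be irrational and the cut spaces may be orbifolds. The definition of $CF_{\rm br}(L)$ involves a choice of cylindrical coordinates, a stabilizing divisor and regular perturbations. We recall these in Sections 2 and 3 and prove the theorem for every such choice. The existence of such choices belongs to the construction of the algebra [VW, Chapters 3, 5, 6], and we do not repeat it. Our proof uses no result of [VW]. In particular, it shows that the broken counts are finite and satisfy the $A_\infty$ relations.

The geometric content is the following comparison with the neck-stretched manifolds $X^\nu$.

**Theorem 1.2** (Bijection). *Fix $N$. For all large $\nu$ there are regular perturbation data on $X^\nu$ with the following property. Fix the inputs, the output and the number of interior markings, with at most $N$ inputs and markings in total. Then there are finitely many rigid broken disks of index zero, and they are in bijection with the rigid disks of index zero in $X^\nu$. The bijection preserves area, boundary class and sign.*

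### 1.1 Outline

As in [VW], the bijection comes from a compactness theorem and a gluing theorem. Four changes shorten the argument.

* (Energy) We insert the necks at the cut locus itself. The position of a holomorphic curve in the dual complex is then, up to a bounded error, a function whose Laplacian is controlled by the area form. One integration by parts bounds the Hofer energy. This replaces the squashing maps of [VW, Chapter 7].
* (Compactness) A single proposition on long cylinders gives both the removal of singularities and the matching at nodes. The tropical graph is found by linear algebra. No compactness theorem for sequences of broken maps is needed.
* (Gluing) The equations for all neck lengths are small $C^1$ perturbations of one equation on one Banach manifold. Surjectivity follows from a Fourier expansion on the middle circle of each neck.
* (Algebra) The Nullstellensatz passes from agreement to every finite order to a homotopy equivalence. No quilted disks are studied in the limit $\nu\to\infty$. In exchange, the equivalence is not exhibited as a count.

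### 1.2 Earlier work

The case of a single cut is due to Charest and Woodward [CW], building on symplectic field theory [BEHWZ]. We use their construction of the unbroken algebra and its invariance. Stabilizing divisors and the treatment of ghost components come from Cieliebak and Mohnke [CM]. Degenerations of closed curves along several hypersurfaces were studied by Ionel [Io], Parker [Pa] and Tehrani [Te]. Our energy estimate is close in spirit to Parker's local area bound, and a linear map like the one in Step 3 of Section 5 occurs in [Te]. Twisting a neck by a one-parameter subgroup is taken from [VW].

Gluing on a fixed function space with an auxiliary linear equation follows the polyfold construction [HWZ]. Splitting boundary values into positive and negative modes appears in [RRS] and [HT]. Fukaya, Oh, Ohta and Ono [FOOO2] have a lemma passing from truncated to full homotopy equivalences. Our version uses Lang's Nullstellensatz [La].

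## 2. Broken manifolds

In this Section we realize the neck-stretched manifolds and the pieces of the broken manifold as subsets of one space.

### 2.1 Multiple cuts

Let $T$ be a torus with Lie algebra $\mathfrak t$, and let $\mathcal P$ be a decomposition of $\mathfrak t^\vee$ into simple polytopes. For $P\in\mathcal P$, let $T_P$ be the subtorus whose Lie algebra $\mathfrak t_P$ annihilates the directions of $P$. A *tropical Hamiltonian action* is a map $\Phi:X\to\mathfrak t^\vee$ whose $\mathfrak t_P^\vee$-component generates a free $T_P$-action near $Z_P:=\Phi^{-1}(P)$, for every $P$. Let $Z_P^\circ$ be the preimage of the relative interior of $P$. The Lagrangian lies in $Z_{P_0}^\circ$ for a top-dimensional $P_0$.

A *cutting datum* provides compatible inner products on the spaces $\mathfrak t_P$ and a *dual complex* $B^\vee\subset\mathfrak t$. Its cells are compact convex polytopes $P^\vee$, each top-dimensional in a translate of $\mathfrak t_P$. The cell $P^\vee$ is a face of $Q^\vee$ exactly when $Q\subseteq P$. The *cylindrical coordinates* have the following properties.

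* (Product structure) Near $Z_Q^\circ$, the manifold $X$ is equivariantly identified with a neighborhood of $Z_Q^\circ\times\{0\}$ in $Z_Q^\circ\times\mathfrak t_Q$. For $P\supseteq Q$, the set $Z_P$ becomes the product of $Z_Q^\circ$ with the outward normal cone of $Q^\vee$ along $P^\vee$.
* (Patching) Translation in $\mathfrak t_Q$ extends the $T_Q$-action to a local action of $T_{Q,\mathbb C}$. For $P\supseteq Q$, the local action of $T_{P,\mathbb C}$ is its restriction.

For $\zeta\in\mathfrak t_Q\otimes\mathbb C$ we write $e^\zeta$ for the action and $\zeta^\#$ for its generator. Real $\zeta$ act by translations. For integral $\mu$ we put $z^\mu=e^{\mu\log z}$.

A tensor or submanifold of $X$ is *cylindrical* if it is invariant under $T_{P,\mathbb C}$ near each $Z_P$. A cylindrical almost complex structure $J$ is also required to be $\omega$-tame and to satisfy $J\zeta^\#=(i\zeta)^\#$. In a family, the neighborhoods are fixed.

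### 2.2 Neck-stretching

**Definition 2.1** (Neck-stretched and broken manifolds). For $\nu\ge0$ and $P\in\mathcal P$, define subsets of $X\times\mathfrak t$ by
$$X^\nu=\bigcup_Q Z_Q\times\nu Q^\vee,\qquad \mathfrak X_P=\bigcup_{Q\subseteq P}Z_Q\times \operatorname{Cone}_{P^\vee}Q^\vee .$$
Here $\operatorname{Cone}_{P^\vee}Q^\vee$ is the cone generated by $Q^\vee-P^\vee$. The *broken manifold* $\mathfrak X$ is the disjoint union of the $\mathfrak X_P$.

We write $Y=\bigcup Z_Q\times K_Q$ for any of these spaces, and call the $K_Q$ its *cells*. The *position* of $(x,b)\in Y$ is $b$. The *collapse map* is $\kappa(x,b)=x$.

For $\sigma$ in the affine span of $K_Q$, let $\bar\sigma$ be the nearest point of $K_Q$. The formula
$$(x,\sigma)\mapsto\big((x,\sigma-\bar\sigma),\bar\sigma\big),\qquad x\in Z_Q^\circ,\quad \sigma\text{ near }K_Q,$$
gives a chart on $Y$ around $Z_Q^\circ\times K_Q$. By (Patching), these charts make $Y$ a smooth manifold, and the $X^\nu$ a smooth family with $X^0=X$. The map $\kappa$ is Lipschitz.

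The group $T_{Q,\mathbb C}$ acts locally in each chart, and $T_{P,\mathbb C}$ acts freely on all of $\mathfrak X_P$. Cylindrical objects extend to $Y$ by invariance, and keep their names. Since $Z_Q/T_Q$ is compact, the extended tensors are bounded with all derivatives, uniformly in $Y$.

Fix a cylindrical metric. Fix also a smooth $h:X\to\mathfrak t$, constant near $L$, with $dh(\zeta^\#)=\operatorname{Re}\zeta$ near $Z_Q$ for $\zeta\in\mathfrak t_Q\otimes\mathbb C$. Both are built by induction on $\dim Q$: extend $T_Q$-invariantly over $Z_Q$ from a neighborhood of its boundary, and then extend using the action. The *height function*
$$\rho(x,b)=b+h(x)$$
equals $\sigma+h(x)$ in the chart above. Hence $\rho$ is smooth on $Y$, and $d\rho(\zeta^\#)=\operatorname{Re}\zeta$ in that chart.

### 2.3 Translations

Let $U_P\subset Y$ be the set of points whose position lies in the open star of $K_P$. For $t\in K_P$, the *translation*
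$$\tau_t:U_P\to\mathfrak X_P,\qquad (x,b)\mapsto(x,b-t),$$
is an open embedding that preserves cylindrical objects and $\kappa$. When $Y=\mathfrak X_{P'}$, we use $\tau_0$ to regard $U_P$ as a subset of $\mathfrak X_P$.

**Lemma 2.2** (Limits). *Let $Y_n=X^{\nu_n}$ with $\nu_n\to\infty$, or let $Y_n$ be a fixed piece of $\mathfrak X$. Let $y_n\in Y_n$. After passing to a subsequence, there are $P$ and $t_n\in K_P$ such that $d(t_n,\partial K_P)\to\infty$ and $\tau_{t_n}y_n$ converges in $\mathfrak X_P$. The images of $\tau_{t_n}$ exhaust $\mathfrak X_P$. Every cell at bounded distance from the positions of the $y_n$ contains $K_P$.*

*Proof.* Choose a minimal cell $K_P$ at bounded distance from the positions along a subsequence, and let $t_n$ be the nearest point. Disjoint cells of $\nu B^\vee$ are at distance at least $c\nu$. A point within distance $d$ of two intersecting cells is within distance $Cd$ of their intersection. Thus every cell not containing $K_P$ recedes from $t_n$, and all the claims follow. ∎

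By elliptic regularity, holomorphic maps $u_n$ to $Y_n$ with bounded derivatives therefore have a subsequence that converges, after translation, on bounded neighborhoods of given points $z_n$. We call the result a *limit at $z_n$*.

## 3. Broken disks

This Section recalls the definitions of the two algebras.

### 3.1 Stabilizing divisors and perturbations

The *area* of a map to $Y$ is $\operatorname{Area}(u)=\int(\kappa\circ u)^*\omega$. A map to $\mathfrak X_P$ is *horizontally constant* if it lies in one $T_{P,\mathbb C}$-orbit. Such a map has zero area.

A *punctured sphere* in $\mathfrak X_P$ is a holomorphic map $u$ on the complement of a finite subset of $\mathbb P^1$, with the following behavior near each puncture $z=0$. For some $Q\subseteq P$ and integral $\mu\in\mathfrak t_Q$, the map takes values in $U_Q$, and $z^\mu u$ extends over the puncture as a map to $\mathfrak X_Q$. Its projection to $\mathfrak X_P/T_{P,\mathbb C}$ is then an orbifold sphere of the same area in the cut space.

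**Definition 3.1** (Stabilizing pair). Let $D\subset X-L$ be a cylindrical submanifold of codimension two, whose intersection number with every disk or sphere in $(X,L)$ is $k$ times its area. Let $J$ be cylindrical and preserve $TD$.

We call $J$ *$E$-stabilizing on $X^\nu$* if no non-constant holomorphic sphere of area at most $E$ lies in $D$ or meets $D$ in fewer than three points. We call it *$E$-stabilizing on $\mathfrak X$* if the same holds for horizontally non-constant punctured spheres. A puncture counts as an intersection when the value of $z^\mu u$ there lies in $D$.

The pair $(J_0,D)$ is *stabilizing* if $J_0$ is $E$-stabilizing for all $E$, on $\mathfrak X$ and on every $X^\nu$. We fix such a pair, as is done in [VW, Section 10.7].

A *treed disk* is a nodal disk with sphere components and ordered interior and boundary markings. Each boundary node is replaced by a segment of length in $[0,\infty]$, and each boundary marking by a ray. Rays may carry the weights used to construct homotopy units in [CW].

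**Definition 3.2** (Perturbation data). A perturbation datum $\mathfrak P$ gives each stable treed disk a domain-dependent Morse function on $L$ and a domain-dependent cylindrical structure $J_z$ that agrees with $J_0$ on $TD$. We require the following.

* (Coherence) The data extend smoothly to the compactified universal curves, and are compatible with cutting broken edges and forgetting forgettable rays. Moreover $J_z=J_0$ near the nodes and the boundary.
* (Stabilization) On a connected surface with $d$ interior markings, $J_z$ lies in a star-shaped neighborhood of $J_0$ whose elements are $d/k$-stabilizing on $\mathfrak X$.
* (Locality) Moving or forgetting markings on a sphere does not change the data on the other components.

### 3.2 Broken maps

**Definition 3.3** (Broken disk). A *broken disk* consists of a stable treed disk together with the following.

* (Tropical graph) Each component $v$ has a polytope $P(v)$, equal to $P_0$ for disk components. Each interior node $e=(v_-,v_+)$ has an integral direction $\mu_e\in\mathfrak t_{P(e)}$, where $P(e)=P(v_-)\cap P(v_+)$. There must exist positions $\mathcal T(v)$ in the relative interior of $P(v)^\vee$ and lengths $\ell_e>0$ with
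$$\mathcal T(v_+)-\mathcal T(v_-)=\ell_e\mu_e. \tag{3.1}$$
The node is *tropical* if $\mu_e\neq0$.
* (Maps) Each component, punctured at its interior nodes, has a $J_z$-holomorphic map $u_v$ to $\mathfrak X_{P(v)}$, with boundary in $L$. Segments and rays map to possibly broken gradient lines in $L$, continuously with the boundary.
* (Matching) Each tropical node has a *framing* $dz_+\otimes dz_-$, where $z_\pm$ are local coordinates on the two branches. At every interior node the twisted maps
$$w_-=z_-^{\mu_e}u_{v_-},\qquad w_+=z_+^{-\mu_e}u_{v_+}$$
extend over $0$ as maps to $\mathfrak X_{P(e)}$, and $w_-(0)=w_+(0)$.
* (Adaptedness) The markings map to $D$, and every component of $u^{-1}(D)$ contains a marking. A node belongs to $u^{-1}(D)$ if $w_\pm(0)\in D$.

The twisted maps are holomorphic, because $J_0$ is invariant and $J_0\zeta^\#=(i\zeta)^\#$.

Twisting extends the bundles $u_v^*T\mathfrak X_{P(v)}$ to a bundle $\mathcal V$ on the nodal surface. The linearized operator acts on $W^{1,4}$ sections of $\mathcal V$ and on variations of the framed domain. It includes the conditions imposed at markings and segments. By Riemann–Roch its index is
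$$i(u)=i_0(u)-2\,\#\{e:\mu_e=0\}-2\sum_z(m_z-1)-c(u). \tag{3.2}$$
Here $i_0(u)$ is the index of a smooth treed disk with the same Maslov index, inputs and output. An interior node lowers the index by two, and a framing restores these two dimensions. The $m_z$ are the intersection multiplicities with $D$ at markings on horizontally non-constant components. Finally, $c(u)$ counts the edges of length zero, the breakings and the degenerate weights.

A broken disk is *crowded* if some connected union of horizontally constant components has more than one marking. The datum $\mathfrak P$ is *regular* if the linearized operator is surjective at all uncrowded broken disks of index at most one. As in [CM], this includes those obtained by forgetting markings as in (Locality). We fix a regular $\mathfrak P$.

A broken disk is *rigid* if the positions $\mathcal T(v)$ are unique, all interior nodes are tropical, $c(u)=0$, and $u$ meets $D$ only at markings and transversally.

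**Remark 3.4** (Conventions). In [VW], $X$ is tiled by products whose second factors are the $Q^\vee$, and these factors are dilated. A point $x\in Z_P$ lies in the tile of some $Q\subseteq P$, say $x=(x',\sigma)$. The map $(x,b)\mapsto(x',\sigma+b)$ identifies our $X^\nu$ with their $X^{\nu+1}$. For any $c\in P^\vee$, the map $(x,b)\mapsto(x',\sigma-c+b)$ identifies the two versions of $\mathfrak X_P$. Taking $c=\mathcal T(v)$ for each component changes the matching conditions by $e^{\ell_e\mu_e}$, which only rescales the framings. Also, $W^{1,4}$ near a puncture is the space with exponential weight $1/2$, extended by the constants. So the moduli spaces and the notion of regularity agree with those of [VW].

### 3.3 Composition maps

Let $\Lambda_{\ge0}$ be the Novikov ring over $\mathbb C$ in the variable $q$. The brane structure consists of a relative spin structure and a local system $\operatorname{Hol}$ with values in the units of $\Lambda_{\ge0}$.

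Both algebras have the same finite basis, consisting of the critical points of a Morse function on $L$ and the two generators of the homotopy unit. For $CF_{\rm br}(L)$,
$$m^d(x_1,\dots,x_d)=\sum_u(-1)^{\sum i|x_i|}\,\frac{\epsilon(u)}{d_\bullet(u)!}\operatorname{Hol}(\partial u)\,q^{\operatorname{Area}(u)}x_0 .$$
The sum is over rigid broken disks of index zero with these inputs, where $x_0$ is the output and $d_\bullet(u)$ is the number of interior markings. The sign $\epsilon(u)$ comes from the orientation of nodal disks [FOOO1, Chapter 8], with framings oriented as complex parameters.

The algebra $CF(L)$ is defined by the same formula from ordinary treed disks, with perturbations that need not be cylindrical. An algebra, morphism or homotopy is *convergent* if its term without inputs has positive $q$-valuation.

**Theorem 3.5** (Charest–Woodward [CW, Chapters 4 and 5]). *Fix a stabilizing pair on a compact rational $(X,\omega,L)$.*

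1. *Regular coherent perturbation data exist. They are chosen type by type from comeager sets, so on finitely many types they may be taken arbitrarily close to a given coherent datum.*
2. *Such data define a convergent strictly unital $A_\infty$ algebra, independent of all choices up to convergent unital homotopy equivalence.*
3. *If two stabilizing pairs are joined by a path of stabilizing pairs, the morphisms and homotopies are built from rational counts of quilted disks with weights $\operatorname{Hol}(\partial u)q^{\operatorname{Area}(u)}$.*

## 4. Hofer energy and exponential decay

The main result of this Section is Proposition 4.5, which shows that a long cylinder of small area becomes an ordinary neck after twisting. Fix a compact set $\mathcal K\ni J_0$ of cylindrical almost complex structures. Constants may depend on $\mathcal K$, but not on $Y$.

### 4.1 Energy

For a tangent vector $v$ at a point of $Z_Q^\circ\times K_Q$, let $|v|_H$ be its distance from the tangent space of the $T_{Q,\mathbb C}$-orbit. For $J\in\mathcal K$ put $\alpha_J=-d\rho\circ J$. In the chart of $Q$ this form is invariant, and $\alpha_J(\zeta^\#)=\operatorname{Im}\zeta$. By Cartan's formula, $d\alpha_J$ annihilates the orbit directions, and so does $\alpha_J-\alpha_{J'}$. Therefore
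$$|d\alpha_J(v,v')|\le C|v|_H|v'|_H,\qquad |(\alpha_J-\alpha_{J'})(v)|\le C\|J-J'\|\,|v|_H, \tag{4.1}$$
$$|v|\le C\big(|v|_H+|d\rho(v)|+|d\rho(Jv)|\big). \tag{4.2}$$

**Lemma 4.1** (Pointwise estimates). *Let $u$ be holomorphic for a domain-dependent $J_z\in\mathcal K$, and let $f=\rho\circ u$. Almost everywhere,*
$$c|du|_H^2\le(\kappa\circ u)^*\omega\le C|du|_H^2,\qquad |\Delta f|\le C\big(|du|_H^2+|\nabla_zJ|^2\big).$$

*Proof.* In the chart of $Q$ write $u=(x,\sigma)$. The Lipschitz maps $\kappa\circ u$ and $x$ agree on the set where $\kappa\circ u\in Z_Q^\circ$, so their derivatives agree almost everywhere on it. On that set, $(\kappa\circ u)^*\omega$ is thus the pullback of the reduced form on the compact space $Z_Q/T_Q$. The reduced form tames the quotient of $J_z$, as one sees by lifting vectors to $TZ_Q^\circ\cap J_zTZ_Q^\circ$. This proves the first estimate.

The Cauchy–Riemann equation gives $-df\circ j=u^*\alpha_{J_z}$. Taking the exterior derivative and using (4.1) gives the second. ∎

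Let $f_i$ be the coordinates of $f$ in a basis of $\mathfrak t$. Define the *Hofer energy*
$$E_{\rm Hof}(u)=\operatorname{Area}(u)+\sum_i\sup_{a\in\mathbb R}\int\frac{|df_i|^2}{1+(f_i-a)^2}.$$
It is invariant under translations and conformal changes of the domain. Bounds on area and on $E_{\rm Hof}$ pass to limits. Indeed, on compact subdomains the maps $\kappa\circ u_n$ converge uniformly with bounded Lipschitz constants, so their areas converge by Stokes' theorem.

**Proposition 4.2** (Energy bound). *For a sphere, or a disk with boundary in $L$,*
$$E_{\rm Hof}(u)\le C\Big(\operatorname{Area}(u)+\int|\nabla_zJ|^2\Big).$$

*Proof.* The function $\arctan(f_i-a)$ has a constant value $c$ on the boundary. For a sphere take $c=0$. Then
$$\int\frac{|df_i|^2}{1+(f_i-a)^2}=-\int\big(\arctan(f_i-a)-c\big)\Delta f_i\le\pi\int|\Delta f_i| .$$
Now apply Lemma 4.1. ∎

**Lemma 4.3** (Taming forms). *There are symplectic forms $\omega_\nu$ on $X^\nu$ taming every element of $\mathcal K$, and a smooth family of symplectomorphisms $(X^\nu,\omega_\nu)\to(X,\omega)$ fixing $L$. The $\omega_\nu$-area of a sphere, or of a disk with boundary in $L$, equals its area.*

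*Proof.* Consider $\Omega=\kappa^*\omega+\epsilon\,d\langle\rho,\alpha_{J_0}\rangle$, for any inner product on $\mathfrak t$. This is a closed current with bounded coefficients, equal to $\omega$ near $L$. We have
$$\langle d\rho\wedge\alpha_J\rangle(v,Jv)=|d\rho(v)|^2+|d\rho(Jv)|^2 .$$
So (4.1), (4.2) and the proof of Lemma 4.1 give
$$\Omega(v,Jv)\ge c|v|_H^2+\epsilon\big(c|v|^2-C(1+\nu)|v|_H^2\big)$$
almost everywhere. For small $\epsilon$, the form $\Omega$ tames $\mathcal K$ uniformly.

Average $\Omega$ over a family of diffeomorphisms near the identity and supported away from $L$, as in de Rham's regularization. The result is a smooth taming form in the same class relative to a neighborhood of $L$. Tameness is an open convex condition, so a partition of unity in $\nu$ gives a smooth family with $\omega_0=\omega$. The relative classes are constant, since $\kappa$ varies continuously from the identity. Moser's theorem finishes the proof. ∎

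### 4.2 Long cylinders

In the rest of this Section, $J\in\mathcal K$ is domain-independent. We use coordinates $s+i\theta$ on cylinders.

**Lemma 4.4** (Zero area). *Let $u$ be a holomorphic map to $\mathfrak X_P$ with bounded derivative and zero area.*

1. *If the domain is $\mathbb C$ and $E_{\rm Hof}(u)<\infty$, then $u$ is constant.*
2. *If the domain is $\mathbb R\times S^1$, then $u=e^{\mu(s+i\theta)}y$ for an integral $\mu\in\mathfrak t_P$.*

*Proof.* By Lemma 4.1, $|du|_H=0$ almost everywhere and $f$ is harmonic. Its gradient is bounded, so $f$ is affine. In case 1, finite energy forces $df=0$, and (4.2) gives $du=0$.

In case 2, $f=\mu s+\text{const}$ for some $\mu\in\mathfrak t$. At almost every point, $\partial_su=\zeta^\#$ and $\partial_\theta u=(i\zeta)^\#$ for some $\zeta$. Applying $d\rho$ shows that $\zeta=\mu$ is real. Hence $\partial_s(\kappa\circ u)=0$ almost everywhere, and $\kappa\circ u$ is independent of $s$.

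Each line $s\mapsto u(s,\theta)$ therefore lies in a set $\{x\}\times\operatorname{Cone}_{P^\vee}Q^\vee$, and its position moves with velocity $\mu$. The only lines in this cone are parallel to $\mathfrak t_P$. So $\mu\in\mathfrak t_P$ and $\partial_su=\mu^\#$ everywhere, whence $u=e^{\mu(s+i\theta)}y$. The action is free, so $\mu$ is integral. ∎

We use the ordinary annulus lemma [MS, Lemma 4.7.3], combined with elliptic estimates, in the following form. Each point of an almost complex manifold has a compact neighborhood $B$ such that every holomorphic $w:[-R,R]\times S^1\to B$ with $\epsilon=\sup|dw|$ small satisfies
$$|\nabla^jw|\le C_j\,\epsilon^{1/2}e^{-\frac34(R-|s|)}\qquad(j\ge1,\ |s|\le R-1). \tag{4.3}$$
The energy of $w$ is $O(\epsilon)$ here, because an exact form tames the structure on $B$.

**Proposition 4.5** (Long cylinders). *Let $Y_n$ be as in Lemma 2.2, and let $R_n\to\infty$. Let $u_n:[-R_n,R_n]\times S^1\to Y_n$ be holomorphic with uniformly bounded derivatives. Suppose that every limit at points $(s_n,0)$ with $R_n-|s_n|\to\infty$ has zero area.*

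*After passing to a subsequence, there are $P$, an integral $\mu\in\mathfrak t_P$, points $t_n\in K_P$ with $d(t_n,\partial K_P)\to\infty$, and a constant $R$, such that the following hold for $|s|\le R_n-R$. The point $t_n+s\mu$ lies in $K_P$, the map $u_n$ takes values in $U_P$, and*
$$w_n:=e^{-\mu(s+i\theta)}\,\tau_{t_n}u_n$$
*takes values in a fixed small ball and satisfies $|\nabla^jw_n|\le C_je^{-\frac34(R_n-|s|)}$ for $j\ge1$.*

*Proof.* Take a limit at $(0,0)$, with polytope $P$ and translations $t_n$. By Lemma 4.4 it equals $e^{\mu(s+i\theta)}y$. Let $B$ be a neighborhood of $y$ as in (4.3).

Let $R_n'\ge0$ be any sequence with $R_n-R_n'\to\infty$. We show that on $|s|\le R'_n$ the first two conclusions hold, and $w_n\to y$ and $dw_n\to0$ uniformly. The argument applies to every subsequence, so it yields a fixed $R$, and (4.3) then gives the estimates.

By Lemma 4.4, $\partial_s(\rho\circ u_n)$ is uniformly close to the lattice on $|s|\le R_n'$. By connectedness it is close to $\mu$. So every limit in this range has direction $\mu$.

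Choose $d$ so large that $\tau_t(U_P)$ contains a neighborhood of $T_PB$ whenever $n$ is large and $t\in K_P$ is at distance at least $d$ from $\partial K_P$. Let $I_n\subset[-R_n',R_n']$ be the largest interval around $0$ on which

* (i) $t_n+s\mu$ lies in $K_P$, at distance at least $d$ from its boundary, and
* (ii) $w_n$ is defined and takes values in $B$.

A limit at points $s_n\in I_n$ lies in some $\mathfrak X_{P'}$, where $K_{P'}$ is a face of $K_P$ and $\mu\in\mathfrak t_{P'}$. Hence $|\partial_sw_n|=|\partial_su_n-\mu^\#|$ tends to zero uniformly on $I_n$. By (4.3), $w_n\to y$ uniformly on $I_n$. So condition (ii) does not end the interval.

Suppose that condition (i) ends it at $s_n$. Then $K_{P'}$ is a proper face of $K_P$, parallel to $\mu$, and at bounded distance from $t_n+s_n\mu$. It follows that $t_n$ is at bounded distance from the affine span of $K_{P'}$. This contradicts $d(t_n,\partial K_P)\to\infty$. Therefore $I_n=[-R_n',R_n']$. ∎

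### 4.3 Removal of singularities

**Corollary 4.6** (Removal of singularities). *A holomorphic map of finite Hofer energy from a punctured Riemann sphere to $\mathfrak X_P$ is a punctured sphere in the sense of Section 3.1.*

*Proof.* Identify a neighborhood of a puncture with $[0,\infty)\times S^1$. If $|du|$ were unbounded, Hofer's lemma [MS, Lemma 4.6.4] and rescaling would produce a non-constant plane with bounded derivative, finite energy and zero area. Lemma 4.4 excludes this.

Apply Proposition 4.5 to the restrictions to $[0,2n]\times S^1$, and call the resulting polytope $Q$. The map $w=e^{-\mu(s+i\theta)}u$ differs from $w_n$ by a constant element of $T_{Q,\mathbb C}$, which acts isometrically. Hence $|dw|\le Ce^{-3s/4}$ for large $s$. The ordinary removal of singularities [MS, Theorem 4.1.2] applies to $w$. ∎

**Lemma 4.7** (No bubbles). *Let $J$ be $E$-stabilizing on $\mathfrak X$. Let $v$ be a holomorphic map to $\mathfrak X_P$ with bounded derivative, finite Hofer energy and area at most $E$.*

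1. *If $v$ is a plane that lies in $D$ or meets $D$ at most once, then $v$ is constant.*
2. *If $v$ is a cylinder that lies in $D$ or misses $D$, then $v$ has zero area.*
3. *If $v$ is a half-plane or strip with boundary in $L$ that misses $D$, then $v$ is constant.*

*Proof.* In cases 1 and 2, $v$ is a punctured sphere that lies in $D$ or meets $D$ at most twice, punctures included. So $v$ is horizontally constant and has zero area. In case 1, Lemma 4.4 then shows that $v$ is constant.

In case 3, the derivative is bounded in strip coordinates near the punctures. Otherwise rescaling would give a non-constant plane or half-plane of zero area. The plane is excluded by Lemma 4.4. The half-plane is excluded by unique continuation, since $|\cdot|_H=|\cdot|$ near $L$.

Thus $v$ stays at bounded distance from $L$, and may be regarded as a map to a fixed $X^\nu$. By (4.2), $\int|dv|^2<\infty$. By Lemma 4.3 and [MS, Theorem 4.1.2], $v$ extends to a disk. This disk misses $D$, so it has zero area and is constant. ∎

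## 5. Gromov compactness

We show that rigid disks of index zero converge to rigid broken disks. Fix $N$, and consider only the types with at most $N$ inputs and interior markings in total.

### 5.1 Perturbations on neck-stretched manifolds

Let $\mathcal K_d$ be the union of the segments from $J_0$ to the values of $\mathfrak P$ on connected surfaces with at least $d$ markings. This is a compact set of structures that are $d/k$-stabilizing on $\mathfrak X$. Let $\mathcal K$ be the union of the $\mathcal K_d$.

For large $\nu$, all elements of $\mathcal K_d$ are also $d/k$-stabilizing on $X^\nu$. Otherwise take a sequence of offending spheres with $\nu\to\infty$. Parametrize each so that it lies in $D$ or meets $D$ at most once in $\mathbb C$, and so that the flat norm of its derivative has maximum $1$, attained at $0$. By Proposition 4.2 and positivity of intersections, the limit at $0$ contradicts Lemma 4.7.

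So on our types, $\mathfrak P$ is a coherent datum for $(X^\nu,\omega_\nu)$. By Theorem 3.5, choose regular data $\mathfrak P^\nu$ on $X^\nu$ that are within $\epsilon(\nu)$ of $\mathfrak P$ in the $C^\infty$ topology on these types. Here $\epsilon(\nu)\to0$, and the two data agree on a fixed neighborhood of the nodes.

The data $\mathfrak P^\nu$ need not be cylindrical. This adds errors of size $C\epsilon(\nu)(1+|du|^2)$, supported away from the nodes, to Lemma 4.1. By Lemma 4.3, $\int|du|^2\le C(\nu)$ for our disks. We choose $\epsilon(\nu)$ so small that the integrated errors tend to zero. Also, $\int|\nabla_zJ|^2$ is uniformly bounded by (Coherence).

Consequently our disks have uniformly bounded Hofer energy. Moreover, a limit taken from a disk with $d$ markings has area at most $d/k$.

### 5.2 Convergence

Let $u$ be a rigid broken disk with framed domain $m$. For framed domains $m'$ near $m$, choose smoothly varying coordinates $z_\pm$ that induce the framings. Let $C_{m',\nu}$ be the treed disk obtained by replacing each tropical node by the neck
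$$z_+z_-=\delta_e,\qquad\delta_e:=e^{-\nu\ell_e}.$$
Plumbing gives charts on the moduli space of domains, and changing a framing rescales the plumbing parameter. So for large $\nu$, the map $m'\mapsto C_{m',\nu}$ is an orientation-preserving open embedding.

**Definition 5.1** (Convergence). Disks $u_n$ in $X^{\nu_n}$ *converge* to $u$ if their domains are $C_{m_n,\nu_n}$ with $m_n\to m$, their gradient lines converge, and $\tau_{\nu_n\mathcal T(v)}u_n\to u_v$ smoothly on compact sets for each $v$.

Limits are unique. Indeed, the positions of the $u_n$ determine $\nu_n\mathcal T(v)$ up to a bounded error, and hence determine $\mathcal T(v)$. This determines the maps, the directions and the lengths, and the domains then determine the framings.

**Theorem 5.2** (Compactness). *Let $u_n$ be rigid $\mathfrak P^{\nu_n}$-holomorphic disks of index zero, with $\nu_n\to\infty$. A subsequence converges to a rigid broken disk of index zero. On each neck, the map*
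$$w_n=z_-^{\mu_e}\,\tau_{\nu_n\mathcal T(v_-)}u_n=z_+^{-\mu_e}\,\tau_{\nu_n\mathcal T(v_+)}u_n$$
*satisfies, in the cylindrical metric on the domain,*
$$|\nabla^jw_n|\le C_j\max(|z_+|,|z_-|)^{3/4}\qquad(j\ge1). \tag{5.1}$$

*Proof.* We pass to subsequences freely. The domains converge to a stable treed disk, and the gradient lines converge to possibly broken ones. Give the domains metrics that converge on the thick parts and are flat cylinders or strips on the necks. The necks contain no markings, and the markings are the only points mapped to $D$.

**Step 1:** *The derivatives are bounded.* Otherwise, rescale at a point where $|du_n|$ is largest, on a disk with $d$ markings. The limit is a non-constant plane or half-plane of area at most $d/k$, holomorphic for an element of $\mathcal K_d$.

Isolated intersections with $D$ are positive and persist under approximation [CM, Section 7]. The markings stay apart from each other and from the boundary. So the plane lies in $D$ or meets it at most once, and the half-plane misses $D$. This contradicts Lemma 4.7.

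**Step 2:** *Components and necks.* Lemma 2.2 gives, for each component $v$, a polytope $P(v)$, translations $t_n(v)$ and a limit $u_v$.

Necks at boundary nodes stay at bounded distance from $L$, so they lie in a fixed compact manifold. Limits along them are constant by Lemma 4.7. The ordinary theory [Fr] shows that the maps extend over these nodes and match there.

Let $e$ be an interior node with plumbing parameter $\delta_{n,e}$, and put $\ell_{n,e}=-\log|\delta_{n,e}|$. Limits along its neck are $J_0$-holomorphic, and lie in $D$ or miss it. They have zero area by Lemma 4.7. Proposition 4.5 gives a polytope $P$, a direction $\mu_e$ and points $t_n$ such that
$$t_n(v_\pm)=t_n\pm\tfrac12\ell_{n,e}\mu_e+O(1). \tag{5.2}$$
The neck stays at bounded distance from $\nu_nP^\vee$, so both $P(v_\pm)^\vee$ are faces of $P^\vee$. The midpoint of $t_n(v_-)$ and $t_n(v_+)$ is at bounded distance from $t_n$, so it lies in the relative interior of $\nu_nP^\vee$. Thus $P^\vee$ is the smallest cell containing both faces. That is, $P=P(v_-)\cap P(v_+)$.

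**Step 3:** *The tropical graph and the matching.* Consider the vector space of tuples $(\nu,(t_v),(\ell_e))$ with $t_v\in\nu c_v+\mathfrak t_{P(v)}$, where $c_v\in P(v)^\vee$ is fixed. By (5.2), the linear map
$$(\nu,(t_v),(\ell_e))\mapsto(t_{v_+}-t_{v_-}-\ell_e\mu_e)_e$$
is bounded on our sequence. So the sequence is at bounded distance from the kernel. In particular the kernel contains a vector with $\nu\ne0$. We may therefore move $t_n(v)$ and $\ell_{n,e}$ into the kernel by bounded amounts, without changing $\nu_n$.

For large $n$, the new $t_n(v)$ still lie in the relative interiors of their cells, and the new $\ell_{n,e}$ are positive. Dividing by $\nu_n$ gives a solution of (3.1). The limits $u_v$ change only by translations.

At each tropical node, rescale $z_+$ by a convergent sequence of nonzero constants so that $z_+z_-=e^{-\ell_{n,e}}$. This defines convergent framings. The maps $z_-^{\mu_e}\tau_{t_n(v_-)}u_n$ and $z_+^{-\mu_e}\tau_{t_n(v_+)}u_n$ now coincide. They differ from the twisted map of Proposition 4.5 by a bounded element of $T_{P(e),\mathbb C}$. They therefore satisfy (5.1), which implies (Matching).

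By construction, $u_n^*TX^{\nu_n}$ is the smoothing of $\mathcal V$. Hence $i_0(u)=0$.

**Step 4:** *Intersections with $D$.* Away from the nodes, an isolated intersection of multiplicity $m$ is a limit of $m$ markings. So it is a transverse intersection at a marking.

Components contained in $D$ are $J_0$-holomorphic spheres, and so are horizontally constant. Let $G$ be a maximal connected union of them, attached to the other components at $r\ge1$ nodes. Those neighbors are horizontally non-constant, since $D$ is invariant. Their twisted maps meet $D$ at the nodes with multiplicities $m_1,\dots,m_r\ge1$.

At a horizontally constant vertex $v$, all directions lie in $\mathfrak t_{P(v)}$, and (3.1) gives $P(e)=P(v)$. So all components and nodes of $G$ have one polytope $P$, and $G$ projects to one point of $\mathfrak X_P/T_{P,\mathbb C}$. Compose $u_n$ with an invariant local defining function for $D$, on the part of the domain that converges to $G$ and its adjacent necks. Comparing zeros with boundary winding numbers shows that $G$ has $m_1+\dots+m_r$ markings.

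The same count shows that a node with neither branch in $D$ does not map to $D$, because its neck has no markings. Thus $u$ is adapted.

**Step 5:** *Rigidity.* On each $G$, forget all markings but one, and delete the components that become unstable. A deleted component with one node is constant, and its node has direction zero. A deleted component with two nodes has the form $z^\mu y$. In that case we merge the two edges, choosing the framing so that (Matching) holds.

The bundle $\mathcal V$ is trivial on deleted components. By (Locality), the result $u'$ is an uncrowded broken disk, and $i_0(u')=0$. By (3.2), $i(u')\le0$. Regularity then forces $i(u')=0$ and makes $u'$ isolated. All the correction terms in (3.2) vanish.

Suppose that some $G$ exists. If $r=1$, stability of $G$ gives $m_1\ge2$. All of $G$ is deleted, leaving a marking of multiplicity $m_1$, which is impossible. If $r\ge2$, the remaining marking lies on a surviving component of $G$. The nodes of this component are tropical, so its map is non-constant. By (Locality), moving the marking gives a two-parameter family of broken disks, which is also impossible. Hence no $G$ exists, and $u=u'$.

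Finally, suppose that the positions are not unique. A nonzero variation $(\dot{\mathcal T},\dot\ell)$ of (3.1) gives broken disks $e^{a\dot{\mathcal T}(v)}u_v$, $a\in\mathbb R$, with suitably rescaled framings. These are pairwise distinct, which contradicts the isolation of $u$. So $u$ is rigid. Uniqueness of the positions gives $t_n(v)=\nu_n\mathcal T(v)$ and $\ell_{n,e}=\nu_n\ell_e$, as required by Definition 5.1. ∎

## 6. Gluing

This Section proves the converse of Theorem 5.2.

**Theorem 6.1** (Gluing). *Let $u$ be a rigid broken disk of index zero, of one of the types considered in Section 5. For large $\nu$ there are rigid $\mathfrak P^\nu$-holomorphic disks $u_\nu$ of index zero that converge to $u$ and have the same area, boundary class and sign. If $u_n\to u$ as in Theorem 5.2, then $u_n=u_{\nu_n}$ for large $n$.*

### 6.1 The approximate solution

At each tropical node choose a coordinate ball $B\subset\mathfrak X_{P(e)}$ centered at $w_\pm(0)$ and disjoint from $D$, with $J_0=i$ at the center. In $B$ the Cauchy–Riemann equation reads
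$$\bar\partial w+\beta(w)\partial w=0,\qquad\beta(0)=0,$$
with $\beta$ smooth and antilinear. Choose $r$ so small that the disks $|z_\pm|\le r$ carry the structure $J_0$ and are mapped by $w_\pm$ well inside $B$. Trivialize the family of framed domains near $m$ so that these disks, their coordinates and all special points are fixed.

Let $\mathcal B$ be the Banach manifold of pairs consisting of a framed domain near $m$ and maps near $u$, with boundary in $L$. The maps are of class $W^{1,4}$ after twisting, and satisfy $w_+(0)=w_-(0)$. Use a chart of $\mathcal B$ and a trivialization of the bundle of $L^4$ forms that are the standard linear ones on the disks.

Let $F_\infty$ be the map on $\mathcal B$ that consists of the Cauchy–Riemann operator and the finite-dimensional conditions at markings and segments. By regularity, $DF_\infty(u)$ is invertible.

Fix a cutoff function $\chi$ supported in $|z|<r$ and equal to $1$ on $|z|\le r/2$. Write $\delta=\delta_e$ and $z=z_+$. On the half-neck $\sqrt\delta\le|z|\le r$ put
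$$\check w_-(z)=w_-(\delta/z)-w_-(0),\qquad w=w_++\chi\check w_- . \tag{6.1}$$
Define $w$ symmetrically on the other half. The two definitions agree on the middle circle.

An element of $\mathcal B$ now determines a map $C_{m',\nu}\to X^\nu$. It is $\tau_{\nu\mathcal T(v)}^{-1}u_v$ off the necks, and on each neck it is
$$\tau_{\nu\mathcal T(v_-)}^{-1}\big(z_-^{-\mu_e}w\big)=\tau_{\nu\mathcal T(v_+)}^{-1}\big(z_+^{\mu_e}w\big).$$
The two expressions agree by (3.1) and the choice of $\delta_e$. They are defined for small $r$ and large $\nu$, because the open segment from $\mathcal T(v_-)$ to $\mathcal T(v_+)$ lies in the relative interior of $P(e)^\vee$.

Define $F_\nu$ on $\mathcal B$ as follows. Off the disks, it is given by the $\mathfrak P^\nu$-equations for this glued map. On the disk $|z_+|\le r$, and symmetrically on the other disk, it is
$$F_\nu=\begin{cases}\bar\partial w_++(\bar\partial\chi)\,\check w_-+\beta(w)\partial w,&|z|\ge\sqrt\delta,\\ \bar\partial w_+,&|z|<\sqrt\delta.\end{cases} \tag{6.2}$$
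If the equations on the inner disks hold, then $\check w_-$ is holomorphic, and the first line equals $\bar\partial w+\beta(w)\partial w$. So the zeros of $F_\nu$ give holomorphic disks in $X^\nu$.

### 6.2 Picard iteration

For $\xi_-\in W^{1,4}$, define $\check\xi_-$ as in (6.1). Morrey's inequality and the substitution $z\mapsto\delta/z$ give, on the half-neck,
$$\|\check\xi_-\|_{L^\infty}+\big\||z|^{1/2}d\check\xi_-\big\|_{L^4}\le C\delta^{1/4}\|\xi_-\|_{W^{1,4}},\qquad \|d\check\xi_-\|_{L^4}\le\|d\xi_-\|_{L^4(|z_-|\le\sqrt\delta)} . \tag{6.3}$$
Let $u'\in\mathcal B$ be at distance at most $\eta$ from $u$. The twisted maps of $u$ are smooth and vanish at $0$, so those of $u'$ satisfy
$$|\beta(w)|+|\beta(w_+)|\le C\big(|z|^{1/2}+\eta+\delta^{1/4}\big),\qquad\|dw_\pm\|_{L^4(|z_\pm|\le\sqrt\delta)}\le C\big(\eta+\delta^{1/4}\big). \tag{6.4}$$

Apply $DF_\nu(u')-DF_\infty(u')$ to a variation $(\xi_+,\xi_-)$, and put $\xi=\xi_++\chi\check\xi_-$. On the half-neck the result is
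$$(\bar\partial\chi)\check\xi_-+\beta(w)\partial(\chi\check\xi_-)+\big(\beta(w)-\beta(w_+)\big)\partial\xi_++d\beta_w(\xi)\,\partial(\chi\check w_-)+\big(d\beta_w(\xi)-d\beta_{w_+}(\xi_+)\big)\partial w_+ .$$
On the inner disk it is $-\beta(w_+)\partial\xi_+-d\beta_{w_+}(\xi_+)\partial w_+$. By (6.3) and (6.4), each term has $L^4$ norm at most $C(\eta+\delta^{1/4})$ times the norm of the variation.

The same estimates bound $F_\nu(u)$ on the disks by $C\delta^{1/4}$. Off the disks, $F_\nu\to F_\infty$ in $C^1$, by (Coherence) and because $\epsilon(\nu)\to0$. Altogether, as $\nu\to\infty$,
$$F_\nu(u)\to0,\qquad\|DF_\nu(u')-DF_\infty(u)\|\le C\eta+o(1).$$

By the contraction principle there is a fixed $\eta_0>0$ such that, for large $\nu$, the map $F_\nu$ has exactly one zero within distance $\eta_0$ of $u$. This zero tends to $u$. Let $u_\nu$ be the corresponding disk.

The necks of $u_\nu$ miss $D$, and elsewhere $u_\nu$ is $C^1$-close to $u$. So $u_\nu$ meets $D$ only at the markings, and transversally. It is rigid, and has the Maslov index and boundary class of $u$. On the necks $|du_\nu|_H\le C|dw|$, so no area is lost there in the limit. Since $\operatorname{Area}(u_\nu)=d_\bullet/k$, the areas agree.

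### 6.3 Surjectivity of gluing

Let $u_n\to u$ as in Theorem 5.2. By (5.1), the twisted map $w=w_n$ on a neck takes values in $B$ for large $n$. Split its Fourier series on the middle circle as
$$w=a+h_+(z_+)+h_-(z_-),$$
where $h_\pm$ is holomorphic on $|z_\pm|<\sqrt\delta$ and vanishes at $0$. Define
$$w_+(z)=\begin{cases}a+h_+(z),&|z|\le\sqrt\delta,\\ w(z)-\chi(z)h_-(\delta/z),&|z|\ge\sqrt\delta,\end{cases} \tag{6.5}$$
and define $w_-$ symmetrically. These maps are continuous, and substituting them in (6.1) returns $w$. We obtain a zero of $F_{\nu_n}$ whose glued map is $u_n$.

By (5.1), the first three angular derivatives of $w$ on the middle circle are $O(\delta^{3/8})$. Therefore $|h_\pm|\le C\delta^{3/8}$ and $|dh_\pm|\le C\delta^{-1/8}$, which gives $\|dh_\pm\|_{L^4}\le C\delta^{1/8}$. On the half-neck, (5.1) gives $|dw|\le C|z|^{-1/4}$ in the flat metric of the disk, and this bound lies in $L^4$.

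By (6.3) and dominated convergence, our zeros converge to $u$ in $\mathcal B$. Uniqueness in the ball of radius $\eta_0$ shows that $u_n=u_{\nu_n}$ for large $n$.

### 6.4 Orientations

The components of $DF_\nu$ on the inner disks form a surjective complex linear operator. Formulas (6.1) and (6.5) identify its kernel with the variations of the glued map. Here we use that the projection onto positive Fourier modes is bounded on traces of $W^{1,4}$ functions. On this kernel, $DF_\nu$ is the linearized operator of $u_\nu$.

The small perturbation from $DF_\infty(u)$ to $DF_\nu$ thus identifies the two determinant lines. The same construction works continuously for all Cauchy–Riemann operators on $\mathcal V$, and is complex linear for complex linear ones. It is therefore the linear gluing isomorphism through which nodal disks are oriented. In our case the perturbation passes through invertible operators, so $\epsilon(u_\nu)=\epsilon(u)$. This proves Theorem 6.1. ∎

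## 7. Broken Fukaya algebras

We first deduce the bijection, and then the homotopy equivalence.

*Proof of Theorem 1.2.* Fix the inputs, the output and the number of markings. Let $\mathcal M$ be the set of rigid broken disks of index zero. It is countable, being a countable union of zero-dimensional manifolds. Since limits are unique, distinct elements of $\mathcal M$ have distinct gluings for large $\nu$.

Suppose that $\mathcal M=\{u^1,u^2,\dots\}$ is infinite. Choose $\nu_n\to\infty$ so that $u^1_{\nu_n},\dots,u^n_{\nu_n}$ are defined and distinct. By Theorem 5.2, a subsequence of $u^n_{\nu_n}$ converges to some $u^j$. By Theorem 6.1, $u^n_{\nu_n}=u^j_{\nu_n}$ for large $n$ in this subsequence, a contradiction.

So $\mathcal M$ is finite, and gluing is injective for large $\nu$. If it failed to be surjective along a sequence $\nu_n\to\infty$, the omitted disks would contradict Theorems 5.2 and 6.1. ∎

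Let $S\subset\mathbb R_{\ge0}$ be a submonoid with finitely many elements below any bound. Call a collection of operations *$S$-gapped* if its matrix entries involve only powers $q^\gamma$ with $\gamma\in S$. The complex coefficients of these powers are its *structure constants*.

**Lemma 7.1** (Passing to the limit). *Let $A$ be a convergent strictly unital $S$-gapped $A_\infty$ algebra of finite rank. Let $B$ be a collection of $S$-gapped operations on the same module.*

*Suppose that every finite set of structure constants of $B$ is shared by a convergent $S$-gapped $A_\infty$ algebra $A'$ with the same strict unit. Suppose also that each $A'$ is homotopy equivalent to $A$ through convergent unital $S$-gapped morphisms and convergent $S$-gapped homotopies. Then $B$ is a convergent strictly unital $A_\infty$ algebra, and it is homotopy equivalent to $A$ in the same sense.*

*Proof.* Each coefficient of an $A_\infty$ relation or unit relation involves finitely many structure constants. So $B$ inherits these relations, and convergence, from the algebras $A'$.

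We seek morphisms $\mathcal F:A\to B$ and $\mathcal G:B\to A$, and homotopies from their two compositions to the identities. Regard the structure constants of these four objects as unknowns, omitting the $q^0$ coefficients of their terms without inputs. There are countably many unknowns.

Evaluate the morphism, unit and homotopy equations on basis vectors, and take the coefficient of each $q^\gamma$. Every term without inputs has valuation at least $\min(S-\{0\})$. So each resulting equation is a polynomial in finitely many unknowns, and involves finitely many structure constants of $B$.

Any finite subsystem is thus also a subsystem for some $A'$, and so has a solution. It follows that the equations generate a proper ideal in the polynomial ring over $\mathbb C$. Choose a maximal ideal containing it.

The quotient field has countable dimension over $\mathbb C$. It contains no transcendental element $x$, since the elements $1/(x-c)$, $c\in\mathbb C$, would be linearly independent. So the quotient is $\mathbb C$, and the images of the unknowns solve the whole system. ∎

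*Proof of Theorem 1.1.* Let $S$ be generated by $1/k$ and by the exponents in the holonomies of a finite generating set of $H_1(L)$. All disk areas lie in $\frac1k\mathbb Z$, so every count of disks considered here is $S$-gapped. Let $A$ be a Fukaya algebra defined by the pair $(J_0,D)$ on $X=X^0$. By Theorem 3.5, it represents $CF(L)$.

Given $N$, let $A_N$ be the Fukaya algebra defined by $\mathfrak P^\nu$, with $\nu$ large enough for Theorem 1.2. By Lemma 4.3, it is a Fukaya algebra of $(X,\omega,L)$. Its stabilizing pair is joined to that of $A$ by the pairs on the intermediate manifolds $X^{\nu'}$. By Theorem 3.5, $A_N$ is homotopy equivalent to $A$ through convergent unital $S$-gapped data.

A disk with $d_\bullet$ markings contributes with valuation $d_\bullet/k$. By Theorem 1.2, the coefficients of $q^\gamma$ in the operations $m^d$ of $A_N$ and $CF_{\rm br}(L)$ therefore agree whenever $d+k\gamma\le N$. Lemma 7.1 applies with $B=CF_{\rm br}(L)$. ∎
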